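# An exact criterion for the confluence of untyped λ-calculus with algebraic conditional rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Kirchner and Riba proved that a confluent, left-linear, semi-closed, arity-respecting algebraic system stays confluent when combined with β-reduction, with β allowed in conditions, on certain sets of arity-respecting terms. We remove the restriction on terms and replace left-linearity by a first-order property that is necessary and sufficient. When β is not used in conditions, the same property characterizes confluence for arbitrary algebraic conditions. We also answer two questions from their conclusion.

## 1. Setting and results

### 1.1 Setting

Fix a countable set $\Sigma$ of constants and an arity $\mathrm{ar}:\Sigma\to\mathbb N$. Let $\Lambda$ be the set of **all** untyped λ-terms over $\Sigma$, modulo α-conversion. Define $T\subseteq\Lambda$ by
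$$t::=x\mid f\,t_1\cdots t_n\qquad(0\le n\le \mathrm{ar}(f)).$$
The term $f\,t_1\cdots t_n$ is *saturated* if $n=\mathrm{ar}(f)$.

A *system* $R$ is a possibly infinite set of rules
$$d_1=c_1\wedge\dots\wedge d_m=c_m\ \supset\ l\to r$$
in which all terms belong to $T$, $l$ is saturated, and every variable occurs in $l$. These are the algebraic systems respecting an arity of [BKR]. A system is *left-linear* if no $l$ repeats a variable, and *semi-closed* if every $c_j$ is closed.

There are no $R_0$-steps or $R(\beta)_0$-steps. A replacement $C[l\sigma]\to C[r\sigma]$ is

- an $R_{i+1}$-step if each pair $d_j\sigma,c_j\sigma$ has a common $R_i$-reduct;
- an $R(\beta)_{i+1}$-step if each such pair has a common $(\beta\cup R(\beta)_i)$-reduct.

These relations increase with $i$, are closed under substitution, and create no free variables. Their unions are $\to_R\ \subseteq\ \to_{R(\beta)}$. We write $=_X$ for the conversion generated by $\to_X$. In a chain of relations, a dot stands for some term.

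The set $T$ is closed under $\to_R$. Reading $f\,t_1\cdots t_n$ as $f_n(t_1,\dots,t_n)$, the restriction of $\to_R$ to $T$ is ordinary first-order conditional rewriting. We write $\approx$ for the conversion generated by this restriction.

### 1.2 Previous results

For unconditional rules, Müller [M] proved that adding β preserves confluence of left-linear systems. Van Oostrom and van Raamsdonk [OR] extended this to higher-order rewriting. Klop [Kl] and Breazu-Tannen and Meyer [BM] gave particular non-left-linear counterexamples. Dougherty [D] dispensed with left-linearity on suitable sets of strongly β-normalizing terms.

For conditional rules, the best preservation theorems I know are those of [BKR]. For a system with $\to_R$ confluent, they state:

1. If $R$ is left-linear and semi-closed, then $\beta\cup R$ is confluent (§4.1).
2. Under the same hypotheses, $\beta\cup R(\beta)$ is confluent on every *conditionally stable* set (§5.1). In such a set, no term or reduct of a term applies a constant to more arguments than its arity.
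3. Without these two hypotheses, both combinations are confluent on terms having an arity-respecting β-normal form (§§4.2, 5.2).

Later work gives sufficient critical-pair criteria for unconditional higher-order rules, either left-linear [DFJL] or non-left-linear with restrictions on terms [FJ]. I know of no earlier result that removes the restriction in item 2. Nor do I know an earlier necessary and sufficient first-order criterion, even for unconditional rules. This account of the literature is from memory.

### 1.3 New results

An *identification* is a substitution mapping variables to variables.

**Definition.** A system $R$ is *linearly confluent* if, for all $s,t\in T$ and every identification $\pi$,
$$s\pi\approx t\quad\Longrightarrow\quad\exists u\in T:\ \ s\to_R^*u\ \text{ and }\ t\to_R^*u\pi. \tag{LC}$$

The case $\pi=\mathrm{id}$ is confluence on $T$. In general, (LC) asks that one prescribed side of the joining diagram not depend on coincidences between variables.

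**Definition.** A finite list of equations is *quasi-closed* if either

- every equation has a closed side, or
- it consists of an equation $x=t$ or $t=x$, with $x\notin\mathrm{Var}(t)$, together with a list $\Gamma'$ such that $\Gamma'[t/x]$ is quasi-closed.

A system is quasi-closed if the conditions of each rule are. This includes all unconditional and all semi-closed systems, left-linear or not. It also permits tests such as $x=y$ or $\mathsf{snd}\,x=y$.

**Theorem A.** *For a system $R$, consider the statements:*

*(i) $R$ is linearly confluent;*

*(ii) $\beta\cup R$ is confluent on $\Lambda$;*

*(iii) $\beta\cup R(\beta)$ is confluent on $\Lambda$.*

*Then (i) and (ii) are equivalent, and (iii) implies both. If $R$ is quasi-closed, all three are equivalent, and when they hold the two combinations generate the same conversion.*

The following special case directly strengthens item 2.

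**Theorem B.** *If $R$ is left-linear and semi-closed, then $\beta\cup R(\beta)$ is confluent on all of $\Lambda$ if and only if $R$ is confluent on $T$.*

For example, with $\mathsf{car}$ of arity 1, the term $\mathsf{car}\,(\mathsf{cons}\,(\lambda x.x)\,\mathsf{nil})\,y$ applies a function stored in a list. It lies outside both items 2 and 3, but Theorem B covers it.

**Corollary C.** *Suppose $R$ is weakly normalizing on $T$. Then $\beta\cup R$ is confluent if and only if $R$ is confluent on $T$ and identifications preserve the normal forms in $T$. For finite unconditional systems terminating on $T$, confluence of $\beta\cup R$ is decidable.*

**Credit for methods.** Section 2 generalizes the double fixed point in Klop's counterexample. Sections 3 and 4 use caps, aliens and ranks from the theory of modularity [To, KMTV], explicit partial applications as in Kahrs [Ka], and Tait–Martin-Löf parallel reduction in Takahashi's form [Ta].

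## 2. Necessity of linear confluence

In this section, $\to_i$ denotes $\beta\cup R(\beta)_i$, so $\to_0$ is β-reduction. Unqualified reduction means $\beta\cup R(\beta)$.

### 2.1 Projecting reductions to $T$

Call a term *foreign* if it is not of the form $f\,M_1\cdots M_k$ with $f\in\Sigma$ and $k\ge0$. Let $(X_v)_{v\in V}$ be pairwise disjoint sets of foreign terms, indexed by variables. For $u\in T$ with variables in $V$, put
$$X(v)=X_v,\qquad X(f\,u_1\cdots u_n)=\{f\,M_1\cdots M_n: M_j\in X(u_j)\}.$$
The subterms of $M\in X(u)$ at the variable positions of $u$ are its *plugs*. Different occurrences of a variable may have different plugs. By induction on terms, the sets $X(u)$ are pairwise disjoint.

**Lemma 1.** *Suppose every $X_v$ is closed under $\to_i$, and let $M\in X(u)$.*

*(a) If $M\to_i^*N$, then $N\in X(u')$ for some $u'$ with $u\to_R^*u'$.*

*(b) If $M\to_{i+1}N$ by a step not inside a plug, then $N\in X(u')$ for some $u'$ with $u\to_Ru'$.*

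*Proof.* A subterm occurrence not inside a plug is headed by a constant, so it is not a β-redex.

We first derive (b) from (a), for the same $i$. The contracted redex $l\sigma$ is saturated, so it corresponds to a whole first-order subterm $u_0$ of $u$, and $l\sigma\in X(u_0)$.

No instance of a non-variable subterm of $l$ is foreign. Descending through $l$ therefore gives $\theta$ with $u_0=l\theta$ and $\sigma(v)\in X(\theta(v))$ for $v\in\mathrm{Var}(l)$. Repeated occurrences of $v$ give the same $\theta(v)$, by disjointness.

Now $d_j\sigma\in X(d_j\theta)$ and $c_j\sigma\in X(c_j\theta)$ have a common $\to_i$-reduct. By (a) and disjointness, $d_j\theta$ and $c_j\theta$ have a common $R$-reduct. Hence $l\theta\to_Rr\theta$. Since $r\sigma\in X(r\theta)$, (b) follows.

We prove (a) by induction on $i$, treating one step at a time. A step inside a plug stays in $X(u)$. For $i=0$ there are no other steps. For $i>0$, the other steps are covered by (b) for $i-1$. ∎

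### 2.2 A counterexample from any failure of (LC)

**Proposition 2.** *Suppose (LC) fails for $s,t$ and $\pi=[x/y]$, where $x\ne y$. Then there are $(\beta\cup R)$-convertible terms $P,Q$ with no common $(\beta\cup R(\beta))$-reduct.*

*Proof.* After renaming $y$ in $s$, we may assume $y\notin\mathrm{Var}(t)$. Call the variables of $s,t$ other than $x,y$ *parameters*. Write $s(M,N)$ for $s[M/x,N/y]$ and $t(M)$ for $t[M/x]$.

**Construction.** Take fresh variables $z,w,b$. For $N$ without free $w$, put
$$W_N=\lambda w.\,z\,(s(ww,N)).$$
Thus $W_NW_N\to_\beta z\,(s(W_NW_N,N))$. Let $A$ be a fixed-point combinator applied to $\lambda b.W_bW_b$, so that $A=_\beta W_AW_A$. Define
$$A'=z\,(s(A,A)),\qquad Q=z\,(t(A')),\qquad P=W_QW_Q.$$
We have $A=_\beta A'$. Using $s[x/y]\approx t$, we obtain
$$A=_\beta z\,(s(A',A'))=_R Q.$$
Consequently $P=_{\beta\cup R}W_AW_A=_\beta A=_{\beta\cup R}Q$.

**Invariants.** Write $u\langle\mathcal X,\mathcal Y\rangle$ for $X(u)$ when $X_x=\mathcal X$, $X_y=\mathcal Y$, and $X_v=\{v\}$ for each parameter. This notation makes sense even without disjointness. Put
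$$S\langle\mathcal X,\mathcal Y\rangle=\bigcup_{s\to_R^*u}u\langle\mathcal X,\mathcal Y\rangle .$$

The set $\mathcal Z=\{zM:M\in\Lambda\}$ consists of foreign terms and is closed under reduction. Let $\mathcal Q\subseteq\mathcal Z$ be the set of reducts of $Q$, including $Q$. Since $A'\in\mathcal Z$, Lemma 1(a) shows that every member of $\mathcal Q$ has the form
$$zN\quad\text{with}\quad N\in t'\langle\mathcal Z,\emptyset\rangle,\quad t\to_R^*t'. \tag{1}$$

Let
$$\mathcal W=\{\lambda w.\,zN: N\in S\langle\{ww\},\mathcal Q\rangle\}.$$
It contains $W_Q$. It is closed under reduction by Lemma 1(a), because $ww$ is a foreign normal form outside $\mathcal Q$.

Finally, let $\mathcal P$ be the least set containing

- $WW'$ for all $W,W'\in\mathcal W$;
- $zN$ for all $N\in S\langle\mathcal P,\mathcal Q\rangle$.

Its members are foreign applications, and $P\in\mathcal P$. It suffices to show that $\mathcal P$ is disjoint from $\mathcal Q$ and closed under reduction.

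**Disjointness.** By (1), a common member would be $zN$ with
$$N\in u\langle\mathcal P,\mathcal Q\rangle\cap t'\langle\mathcal Z,\emptyset\rangle,\qquad s\to_R^*u,\quad t\to_R^*t'.$$
Let $\mathcal F$ be the set of all foreign applications. Then $N$ lies in both $(u[x/y])\langle\mathcal F,\emptyset\rangle$ and $t'\langle\mathcal F,\emptyset\rangle$. Hence $t'=u[x/y]$, contradicting the failure of (LC).

**Closure.** We show that every one-step $\to_i$-reduct of $M\in\mathcal P$ lies in $\mathcal P$. We use induction on $i$ and, within it, on the size of $M$.

Let $M=WW'$. Steps inside $W$ or $W'$ are covered by closure of $\mathcal W$. A root step is a β-step. For $W=\lambda w.zN$, it yields $z\,(N[W'/w])$. As $w$ is not free in any member of $\mathcal Q$,
$$N[W'/w]\in S\langle\{W'W'\},\mathcal Q\rangle\subseteq S\langle\mathcal P,\mathcal Q\rangle .$$

Let $M=zN$ with $N\in S\langle\mathcal P,\mathcal Q\rangle$. A step inside a plug is covered by the inner induction hypothesis or by closure of $\mathcal Q$. For any other step we have $i>0$, and $\mathcal P$ is closed under $\to_{i-1}$ by the outer hypothesis. Since $\mathcal P\cap\mathcal Q=\emptyset$, Lemma 1(b) applies and shows that the reduct lies in $\mathcal P$. ∎

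**Proof that each of (ii) and (iii) implies (i).** Call $\pi$ *good* if (LC) holds for it and all $s,t$. Under either hypothesis, Proposition 2 shows that each $[x/y]$ with $x\ne y$ is good.

Good identifications compose. Indeed, let $s\pi_1\pi_2\approx t$. Goodness of $\pi_2$ gives $s\pi_1\to_R^*u_1$ and $t\to_R^*u_1\pi_2$. Goodness of $\pi_1$ then gives $s\to_R^*u$ and $u_1\to_R^*u\pi_1$. Hence $t\to_R^*u\pi_1\pi_2$.

For a given $s$, only the restriction of $\pi$ to $\mathrm{Var}(s)$ matters. This restriction agrees with a nonempty composite of substitutions $[x/y]$: first move the variables to fresh ones, then move those to their images. ∎

## 3. Sufficiency: the unconditional part

Throughout Sections 3 and 4, $R$ is linearly confluent. Define two unconditional systems.

- $U$ consists of the instances $l\theta\to r\theta$ of rules of $R$ for which $\theta$ takes values in $T$ and each pair $d_j\theta,c_j\theta$ is $R$-joinable.
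- $L$ consists of the rules $p\to q$ with $p\in T$ linear and saturated, and $p\to_R^+q$.

On $\Lambda$ we have $\to_U\ \subseteq\ \to_R$, and on $T$ these relations coincide. Hence $\to_L\ \subseteq\ \to_U^*$. Moreover,
$$p\in T\text{ linear and }p\to_R^*u\quad\Longrightarrow\quad p\to_L^*u. \tag{2}$$
This is immediate if $p$ is a variable or is saturated. Otherwise all steps occur in the arguments of $p$, and induction applies.

Our first goal is confluence of $\beta\cup U$.

### 3.1 Explicit partial applications

Let $\Lambda^\sharp$ be given, modulo α-conversion, by
$$M::=x\mid\lambda x.M\mid M@M\mid f_n(M_1,\dots,M_n)\qquad(n\le\mathrm{ar}(f)).$$
We regard $T$ as the part built from variables and the symbols $f_n$. The rules of $U$ and $L$ then act on $\Lambda^\sharp$, under all substitutions and contexts. We also use
$$(\lambda x.M)@N\to_\beta M[N/x],\qquad f_n(\vec M)@N\to_\gamma f_{n+1}(\vec M,N)\quad(n<\mathrm{ar}(f)).$$

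Let $\iota:\Lambda\to\Lambda^\sharp$ replace $f$ by $f_0$ and application by $@$. Let $|\cdot|:\Lambda^\sharp\to\Lambda$ turn both $@$ and $f_n(\dots)$ back into ordinary applications. Both maps commute with substitution, and they have the following properties.

- **(T1)** $|\iota M|=M$. The map $|\cdot|$ preserves β-steps and $U$-steps, and sends γ-steps to equalities.
- **(T2)** For $u\in T$, induction on $u$ gives $\iota(u\sigma)\to_\gamma^*u(\iota\circ\sigma)$. Thus $\iota$ sends $U$-steps to $(\gamma\cup U)$-conversions. It also preserves β-steps.

We now work in $\Lambda^\sharp$. Let $B$ be either $\beta\cup\gamma$ or $\gamma$; both choices will be needed. Write $\sim$ for $U$-conversion and $\equiv_B$ for $(B\cup U)$-conversion.

### 3.2 Extending (LC) to all terms

An *alien* is a variable, an abstraction, or a term $M@N$. Every term can be written $p\sigma$, where $p\in T$ is linear and $\sigma$ maps its variables to aliens. These are the term's *top aliens*.

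The *rank* of a term is the largest number of variable, λ and $@$ nodes on a branch. Neither $U$-steps nor γ-steps increase rank. A γ-step at the root strictly decreases it.

A $U$-step from an alien occurs below its root and yields an alien. Let $\simeq$ be the equivalence on aliens generated by these steps. Two $\simeq$-equivalent aliens are the same variable, or have the same root constructor and $\sim$-equivalent immediate subterms. For abstractions, we choose a common bound variable.

Assign distinct variables $v_\alpha$ to the $\simeq$-classes $\alpha$. The *cap* $\widehat M\in T$ is obtained by replacing each top alien of $M$ by the variable of its class. For $u\in T$ we have $\widehat{u\sigma}=u\widehat\sigma$, where $\widehat\sigma(x)=\widehat{\sigma(x)}$.

A $U$-step inside a top alien leaves the cap unchanged. Any other $U$-step induces a step with the same rule on the cap. Therefore
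$$M\sim N\quad\Longrightarrow\quad\widehat M\approx\widehat N. \tag{3}$$

**Lemma 3.** *If $M\sim N$, then $M\to_L^*\cdot\leftarrow_U^*N$.*

*Proof.* We use induction on a bound $k$ for the two ranks. Applying the induction hypothesis to immediate subterms gives
$$A\simeq A'\text{ aliens of rank}\le k\quad\Longrightarrow\quad A\to_L^*\cdot\leftarrow_U^*A'. \tag{4}$$
For $k=0$ this is vacuous. The $U$-reducts of such aliens remain in the same class and have rank at most $k$. So, by (4), finitely many aliens of rank at most $k$ in one class have a common $U$-reduct.

Write $M=p\sigma$, with $p$ linear and $\sigma$ giving the top aliens. Then $\widehat M=p\pi$, where $\pi(x)$ is the variable of the class of $\sigma(x)$. By (3) and (LC), there is $u$ with
$$p\to_R^*u,\qquad\widehat N\to_R^*u\pi .$$

For each class $\alpha$ represented among the top aliens of $N$, let $\tau(v_\alpha)$ be a common $U$-reduct of those top aliens. Using (2), we obtain
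$$M\to_L^*u\sigma,\qquad N\to_U^*\widehat N\tau\to_U^*u\pi\tau .$$
If $x\in\mathrm{Var}(u)$, then $x$ occurs in $p$ and $\pi(x)$ occurs in $\widehat N$. The aliens $\sigma(x)$ and $\tau(\pi(x))$ are $\simeq$-equivalent and have rank at most $k$. Applying (4) to each such pair finishes the proof. ∎

### 3.3 Adding $B$

Let $\rhd$ be parallel $B$-reduction. It is generated by $x\rhd x$, the congruence rules reducing all immediate subterms in parallel, and the rules
$$\frac{M\rhd M'\qquad N\rhd N'}{(\lambda x.M)@N\rhd M'[N'/x]}\qquad\qquad\frac{\vec M\rhd\vec M'\qquad N\rhd N'}{f_n(\vec M)@N\rhd f_{n+1}(\vec M',N')}\ \ (n<\mathrm{ar}(f)).$$
The first rule is omitted if $B=\gamma$. The relation $\rhd$ is reflexive, and $\to_B\ \subseteq\ \rhd\ \subseteq\ \to_B^*$.

The system $B$ is orthogonal. We use the standard triangle property of complete developments for orthogonal systems [Kl, Ta]: if $M^\bullet$ is the result of developing all $B$-redexes of $M$, then
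$$M\rhd N\quad\Longrightarrow\quad N\rhd M^\bullet. \tag{5}$$

**Lemma 4.**

*(a) If $N\lhd M\to_L^*M'$, then $N\to_L^*\cdot\lhd M'$. Hence $\to_L^*$ and $\to_B^*$ commute.*

*(b) If $N\lhd M\to_{B\cup U}^*M'$, then $N\to_{B\cup U}^*\cdot\lhd M'$.*

*Proof.* Each conclusion has a single parallel step, so it suffices to treat one step $M\to M'$ and iterate. A $B$-step is handled by (5). For an $L$-step or a $U$-step, we use induction on the derivation of $M\rhd N$.

Suppose the step is at the root, say $M=l\sigma$ and $M'=r\sigma$. Since $l$ contains no $@$, the term $N$ is obtained from $l$ by replacing each occurrence of a variable $x$ by some $\rhd$-reduct of $\sigma(x)$.

- In (a), $l$ is linear. Thus $N=l\sigma'$ with $\sigma\rhd\sigma'$, and $N\to_Lr\sigma'\lhd r\sigma$.
- In (b), put $\sigma^\bullet(x)=\sigma(x)^\bullet$. By (5), $N\rhd l\sigma^\bullet\to_Ur\sigma^\bullet\lhd r\sigma$.

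Suppose the step is below the root. Neither an abstraction nor an unsaturated term $f_n(\vec M)$ is itself an $L$- or $U$-redex. The step therefore lies in the source of a premise of the last rule deriving $M\rhd N$. Apply the induction hypothesis to that premise and reapply the rule. For the β-rule, this uses closure of many-step reduction under substitutions and contexts. ∎

Define
$$\Rightarrow\ =\ (\to_B\cup\sim)^*,\qquad M\rightsquigarrow N\iff M\sim\cdot\rhd N .$$
Then $\Rightarrow$ is the reflexive transitive closure of $\rightsquigarrow$.

**Proposition 5.**

*(a) If $M\Rightarrow N$, then $M\to_{B\cup U}^*\cdot\leftarrow_L^*N$.*

*(b) If $M\rightsquigarrow^nN$ and $M\Rightarrow M'$, then there is $N'$ with $M'\rightsquigarrow^nN'$ and $N\Rightarrow N'$.*

*(c) Both $\Rightarrow$ and $\to_{B\cup U}$ are confluent.*

*(d) If $c\in T$ and $c\Rightarrow N$, then $N\sim c$.*

*Proof.* (a) We use induction on the length of the sequence. Suppose $M\to_{B\cup U}^*W\leftarrow_L^*N$. If the next step is $N\to_BN'$, Lemma 4(a) gives $W\to_B^*\cdot\leftarrow_L^*N'$. If it is $N\sim N'$, then $N'\sim W$, and Lemma 3 gives $W\to_U^*\cdot\leftarrow_L^*N'$.

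(b) It suffices to treat $n=1$. Let $M\sim M_0\rhd N$. Since $M_0\Rightarrow M'$, part (a) gives $M_0\to_{B\cup U}^*W\leftarrow_L^*M'$. Lemma 4(b) gives $N\to_{B\cup U}^*N'\lhd W$. Thus $M'\sim W\rhd N'$.

(c) Confluence of $\Rightarrow$ follows from (b). So if $M\equiv_BN$, there is $W$ with $M\Rightarrow W$ and $N\Rightarrow W$. By (a), $M\to_{B\cup U}^*W'\leftarrow_L^*W$. Then $N\Rightarrow W'$, so (a) also gives $N\to_{B\cup U}^*W''\leftarrow_L^*W'$. The term $W''$ is a common $(B\cup U)$-reduct of $M$ and $N$.

(d) By (a), $c\to_{B\cup U}^*W\leftarrow_L^*N$. The set $T$ is closed under $U$, and its terms have no $B$-redexes. The first reduction therefore uses only $U$. ∎

Taking $B=\beta\cup\gamma$ in (c) and applying (T2) and (T1), we conclude:
$$\beta\cup U\text{ is confluent on }\Lambda. \tag{6}$$

## 4. Sufficiency: the conditions

We show that a substitution satisfying the conditions of a rule is, up to conversion, an instance of a first-order substitution satisfying them.

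An *evaluation* is a map $h:\Lambda^\sharp\to\Lambda^\sharp$ such that, for all terms,
$$M\Rightarrow h(M),\qquad h(f_n(M_1,\dots,M_n))=f_n(h(M_1),\dots,h(M_n)).$$
Evaluations are closed under composition. They satisfy $h(u\sigma)=u(h\circ\sigma)$ for $u\in T$.

**Lemma 6.** *If $M_j\equiv_Bc_j$ and $c_j\in T$ for $j=1,\dots,m$, then some evaluation $h$ satisfies $h(M_j)\sim c_j$ for all $j$.*

*Proof.* First consider one equation $M\equiv_Bc$. By Proposition 5(c,d), we have $M\rightsquigarrow^nV\sim c$ for some $n,V$. We use induction on $n$. For $n=0$, take the identity.

Otherwise, write $M\sim M_0\rhd N\rightsquigarrow^{n-1}V$. The term $N$ arises from $M_0$ by replacing its top aliens $A_1,\dots,A_k$ by terms $N_1,\dots,N_k$ with $A_e\rhd N_e$.

For each $\simeq$-class $\alpha$, choose a term $\tau(v_\alpha)$ that is a $\Rightarrow$-reduct of every member of $\alpha$, and of every $N_e$ with $A_e\in\alpha$. This is possible because the members of $\alpha$ have the same $\Rightarrow$-reducts, there are finitely many $N_e$, and $\Rightarrow$ is confluent.

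The map $h_1(X)=\widehat X\tau$ is an evaluation, and it preserves $\sim$ by (3). Hence
$$N\Rightarrow h_1(M_0)\sim h_1(M).$$
Proposition 5(b) gives $h_1(M)\rightsquigarrow^{n-1}V'$ with $V\Rightarrow V'$. By Proposition 5(d), $V'\sim c$. The induction hypothesis now gives an evaluation $h_2$ with $h_2(h_1(M))\sim c$.

For several equations, treat them in turn and compose the evaluations. An evaluation preserves the property $X\equiv_Bc_j$ by definition. It preserves the property $X\sim c_j$ by Proposition 5(d). ∎

**Lemma 7.** *Let $\Gamma$ be a finite list of equations over $T$, and suppose $d\sigma\equiv_Bc\sigma$ for each equation $d=c$ in $\Gamma$. Assume that $\Gamma$ is quasi-closed or that $B=\gamma$. Then there are a $T$-valued substitution $\theta$ and a substitution $\tau$ such that*
$$d\theta\approx c\theta\ \text{ for each equation of }\Gamma,\qquad\sigma(x)\equiv_B\theta(x)\tau\ \text{ for each variable }x.$$

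Here substitutions are total maps on variables. Only finitely many values matter in any application.

*Proof.* **Case 1: $\Gamma$ is quasi-closed.** We follow the inductive definition.

Suppose every equation has a closed side, which by symmetry we call $c$. Lemma 6 gives an evaluation $h$ with $d(h\circ\sigma)\sim c$ for all the equations. Let $\theta(x)$ be the cap of $h(\sigma(x))$. By (3),
$$d\theta\approx\widehat c=c=c\theta.$$
Let $\tau(v_\alpha)$ be any member of $\alpha$. Then $\theta(x)\tau\sim h(\sigma(x))\equiv_B\sigma(x)$.

Suppose instead that $\Gamma$ consists of $x=t$ (or $t=x$) and $\Gamma'$, as in the definition. Since $\sigma(x)\equiv_Bt\sigma$, the substitution $\sigma$ also satisfies $\Gamma'[t/x]$. Take $\theta',\tau$ for that list by induction, and define $\theta(y)=y[t/x]\theta'$ for every variable $y$. Then $\theta$ satisfies $\Gamma'$ modulo $\approx$. As $x\notin\mathrm{Var}(t)$, we also have $x\theta=t\theta$. Finally, $\theta$ agrees with $\theta'$ except at $x$, where
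$$\theta(x)\tau=t\theta'\tau\equiv_Bt\sigma\equiv_B\sigma(x).$$

**Case 2: $B=\gamma$.** Call an alien *permanent* if all its $(\gamma\cup U)$-reducts are aliens. Call a term *settled* if all its top aliens are permanent.

Every term reduces to a settled term, by induction on rank. Indeed, a non-permanent top alien reduces to a non-alien. The first non-alien in that reduction is produced by a root γ-step, so it has smaller rank and the induction hypothesis applies to it.

Define $\kappa(M)\in T$ like the cap, but using $\equiv_\gamma$-classes of aliens instead of $\simeq$-classes. If $M$ is settled and $M\to_{\gamma\cup U}N$, then $N$ is settled and $\kappa(M)\approx\kappa(N)$. There are two cases:

- A step inside a top alien replaces it by a permanent alien of the same class.
- Any other step is a $U$-step. It only rearranges, copies or erases top aliens, and it induces a $U$-step on $\kappa(M)$.

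Reduce each $\sigma(x)$ to a settled term $\sigma'(x)$, and put $\theta(x)=\kappa(\sigma'(x))$. For each equation, $d\sigma'$ and $c\sigma'$ are settled and $\equiv_\gamma$-equivalent. By Proposition 5(c) they have a common reduct. Hence
$$d\theta=\kappa(d\sigma')\approx\kappa(c\sigma')=c\theta .$$
Let $\tau$ send each class variable to a member of its class. Then $\theta(x)\tau\equiv_\gamma\sigma(x)$. ∎

**Proposition 8.** *On $\Lambda$, every $R$-step is a $U$-conversion. If $R$ is quasi-closed, every $R(\beta)$-step is a $(\beta\cup U)$-conversion.*

*Proof.* Take $B=\gamma$ for the first claim and $B=\beta\cup\gamma$ for the second. We use induction on the level of the step $C[l\sigma]\to C[r\sigma]$.

Put $\sigma'=\iota\circ\sigma$. The induction hypothesis and (T2) give $d_j\sigma'\equiv_Bc_j\sigma'$ for all conditions of the rule. Take $\theta,\tau$ from Lemma 7. Since $R$ is confluent on $T$, each pair $d_j\theta,c_j\theta$ is $R$-joinable. So $l\theta\to r\theta$ is a rule of $U$, and
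$$l\sigma'\equiv_Bl\theta\tau\to_Ur\theta\tau\equiv_Br\sigma'.$$
Apply (T1) and place the resulting conversion in the context $C$. ∎

**End of the proof of Theorem A.** Assume (i). Let $\to$ be $\beta\cup R$ or, if $R$ is quasi-closed, $\beta\cup R(\beta)$. By Proposition 8,
$$\to_{\beta\cup U}\ \subseteq\ \to\ \subseteq\ =_{\beta\cup U}.$$
Thus $\to$ generates the conversion $=_{\beta\cup U}$. By (6), convertible terms are joinable by $\beta\cup U$, and hence by $\to$. Together with Section 2, this proves the theorem. ∎

## 5. Consequences

**Lemma 9.** *Let $R$ be left-linear and semi-closed, $s\in T$, and $\pi$ an identification. If $s\pi\to_R^*t$, then $s\to_R^*u$ for some $u$ with $u\pi=t$.*

*Proof.* We use induction on the level and, within it, on the length of the reduction. Consider a step contracting $l\sigma$ in $s\pi$. Since $l$ is linear and $\pi$ maps variables to variables, the corresponding subterm of $s$ is $l\theta$, with $\theta\pi=\sigma$ on $\mathrm{Var}(l)$.

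For each condition $d=c$, the terms $d\theta\pi$ and $c$ have a common reduct $v$ at a lower level. It is closed because $c$ is. By induction, $d\theta\to_R^*v'$ with $v'\pi=v$, which forces $v'=v$. So $l\theta\to_Rr\theta$, and this lifts the step. ∎

**Proof of Theorem B.** Suppose $R$ is confluent on $T$ and $s\pi\approx t$. Take a common reduct and lift the reduction from $s\pi$ by Lemma 9. This gives (LC). Conversely, (LC) implies confluence on $T$. Now apply Theorem A. ∎

**Proof of Corollary C.** Assume (LC). Let $s$ be normal and let $t$ be a normal form of $s\pi$. Then (LC) forces $u=s$ and $t=s\pi$, so $s\pi$ is normal.

Conversely, assume confluence on $T$ and preservation of normal forms. Given $s\pi\approx t$, let $u$ be a normal form of $s$. Then $u\pi$ is normal and convertible to $t$, so $t\to_R^*u\pi$. Theorem A gives the first claim.

Now let $R$ be unconditional. Let $l^\circ$ be $l$ with its variable occurrences made distinct. We claim that identifications preserve normal forms exactly when $l^\circ$ is reducible for every left-hand side $l$. This is necessary because an identification maps $l^\circ$ to $l$. It is sufficient because, if $s\pi$ contains an instance of $l$, then $s$ contains an instance of $l^\circ$.

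By the Knuth–Bendix criterion, a finite terminating $R$ is therefore confluent with β exactly when **its critical pairs are joinable and every $l^\circ$ is reducible**. Both properties are decidable. ∎

Theorem A also extends Klop's result on surjective pairing from one system to every system proving its equations.

**Corollary 10.** *Suppose a system $R$ satisfies*
$$\mathsf{fst}(\mathsf{pair}\,x\,y)\approx x,\qquad\mathsf{snd}(\mathsf{pair}\,x\,y)\approx y,\qquad\mathsf{pair}(\mathsf{fst}\,x)(\mathsf{snd}\,x)\approx x .$$
*Then neither $\beta\cup R$ nor $\beta\cup R(\beta)$ is confluent.*

*Proof.* Otherwise (LC) holds. Apply it to $s=\mathsf{pair}(\mathsf{fst}\,x)(\mathsf{snd}\,y)$, $\pi=[x/y]$ and $t=x$. It shows that $s$ reduces to $x$ or to $y$. Hence $\mathsf{snd}\,x\approx\mathsf{snd}\,y$ or $\mathsf{fst}\,x\approx\mathsf{fst}\,y$. Substituting pairs makes two distinct variables convertible, contradicting confluence on $T$. ∎

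## 6. Two questions of [BKR], and limits

### 6.1 Is semi-closure necessary?

The conclusion of [BKR] asks whether semi-closure is necessary, and for a class of systems that can be translated into equivalent semi-closed ones.

**For weakly normalizing systems, it is necessary up to equivalence.** Suppose $R$ is weakly normalizing on $T$ and either combination with β is confluent. Write $s\in T$ as $p\pi$ with $p$ linear, and apply (LC) with $t$ the normal form of $s$. By (2), $s\to_L^*t$. So $L$ is confluent on $T$ and has the same conversion and normal forms there as $R$. The system $L$ may be infinite, but it is left-linear and unconditional, hence semi-closed.

**In general it is not necessary, even up to equivalence.** Consider
$$x=y\supset f\,x\,y\to g\,x\,y,\qquad x=y\supset g\,x\,y\to f\,x\,y .$$
Here $\to_R$ is symmetric, so (LC) holds with $u=s$. The system is quasi-closed, so both combinations with β are confluent on $\Lambda$.

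However, no confluent, left-linear, semi-closed system over this signature has the same conversion on $T$. Such a system would join $f\,x\,x$ and $g\,x\,x$. By Lemma 9, $f\,x\,y$ and $g\,x\,y$ would then have reducts that agree after identifying $x$ and $y$. This is impossible, since each of these two terms is alone in its conversion class.

In particular, the sufficiency part of Theorem A covers systems that cannot be replaced by equivalent ones to which Müller's theorem applies.

### 6.2 Can level confluence be dropped for semi-equational systems?

In *semi-equational* rewriting, conditions are tested by convertibility instead of joinability. The authors of [BKR] state that their results extend to this setting if every level $R_i$ is confluent, and ask whether this assumption can be dropped. **For their left-linear theorems it cannot.** Consider the left-linear, semi-closed system $S$:
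$$g\,x\to m\,x\,x,\qquad g\,x\to0,\qquad h\,x\to m\,(\mathsf s\,x)\,x,\qquad h\,x\to1,$$
$$m\,x\,y=0\supset m\,x\,y\to0,\qquad m\,x\,y=1\supset m\,x\,y\to1 .$$
Read it semi-equationally, and compare it with
$$S'=\{\,g\,x\to0,\quad h\,x\to1,\quad m\,x\,x\to0,\quad m\,(\mathsf s\,x)\,x\to1\,\}.$$

The system $S'$ decreases size and has no critical pairs, so it is confluent on $\Lambda$. Every $S'$-step is an $S$-step, since the rules for $g$ and $h$ establish the required conditions. Every $S$-step is an $S'$-conversion, by induction on its level. Hence $S$ is confluent.

For $Y=(\lambda x.\mathsf s(xx))(\lambda x.\mathsf s(xx))$, however,
$$0\leftarrow_S m\,Y\,Y\to_\beta m\,(\mathsf s\,Y)\,Y\to_S1 .$$
Both $0$ and $1$ are normal. Confluence therefore fails, whether or not β is allowed in conditions. All reducts of $m\,Y\,Y$ respect the arities.

### 6.3 Limits

Quasi-closure cannot simply be omitted from the implication (i)⇒(iii). The rules
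$$x=\mathsf s\,x\supset f\,x\to0,\qquad x=\mathsf s\,x\supset f\,x\to1$$
produce no $R$-steps, so they are linearly confluent. Yet $f\,Y$ rewrites by $R(\beta)$ to both $0$ and $1$.

The assumptions that the *rules* are algebraic and respect an arity cannot simply be omitted from Theorem B either, by the counterexamples opening §5 of [BKR]. The results of [BKR] for rules outside this class (§§4.1, 6) are not subsumed here. Their results on β-normalizing terms also remain applicable to confluent systems that fail (LC). For those systems, Theorem A shows that some restriction on terms is unavoidable.

## References

- **[BKR]** F. Blanqui, C. Kirchner, C. Riba. On the confluence of lambda-calculus with conditional rewriting. *Theoret. Comput. Sci.*, 2010; arXiv, 2011.
- **[BM]** V. Breazu-Tannen, A. Meyer. Computable values can be classical. *POPL*, 1987.
- **[D]** D. Dougherty. Adding algebraic rewriting to the untyped lambda calculus. *Inform. and Comput.*, 1992.
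- **[DFJL]** G. Dowek, G. Férey, J.-P. Jouannaud, J. Liu. Confluence of left-linear higher-order rewrite theories by checking their nested critical pairs. *Math. Structures Comput. Sci.*, 2022.
- **[FJ]** G. Férey, J.-P. Jouannaud. Confluence in non-left-linear untyped higher-order rewrite theories. *PPDP*, 2021.
- **[Ka]** S. Kahrs. Confluence of curried term-rewriting systems. *J. Symbolic Comput.*, 1995.
- **[Kl]** J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Utrecht, 1980.
- **[KMTV]** J. W. Klop, A. Middeldorp, Y. Toyama, R. de Vrijer. Modularity of confluence: a simplified proof. *Inform. Process. Lett.*, 1994.
- **[M]** F. Müller. Confluence of the lambda calculus with left-linear algebraic rewriting. *Inform. Process. Lett.*, 1992.
- **[OR]** V. van Oostrom, F. van Raamsdonk. Weak orthogonality implies confluence: the higher-order case. *LFCS*, 1994.
- **[Ta]** M. Takahashi. Parallel reductions in λ-calculus. *Inform. and Comput.*, 1995.
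- **[To]** Y. Toyama. On the Church–Rosser property for the direct sum of term rewriting systems. *J. ACM*, 1987.
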